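\documentclass[10pt,a4paper,leqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bn}{\mathbf{n}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Critical metrics on solvable Lie groups]{Homogeneous critical metrics for quadratic curvature functionals on solvable Lie groups of any dimension}
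\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A non-Einstein left-invariant metric on an $n$-dimensional completely solvable Lie group can be critical for $\int\|\rho\|^2+t\tau^2$ only if $-3\le t<-1/n$, and this range is sharp. Its energy is non-positive and vanishes exactly for Ricci solitons. We also classify the critical metrics on all non-unimodular almost Abelian groups and on nilpotent groups of dimension at most six, and we show that the hypotheses cannot be dropped.
\end{abstract}

\maketitle

\section{Introduction}

Critical points of quadratic curvature functionals form a natural enlargement of the class of Einstein metrics. The homogeneous ones were classified in dimension four by Brozos-V\'azquez, Caeiro-Oliveira, Garc\'ia-R\'io and V\'azquez-Lorenzo \cite{BCGV}, who solved the corresponding polynomial systems group by group with the help of Gr\"obner bases. All their non-symmetric solutions live on solvable Lie groups. We study such groups in arbitrary dimension, and find out which features of the four-dimensional classification persist.

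\subsection{Critical metrics for quadratic curvature functionals}
Let $\rho$, $\Ric$ and $\tau$ be the Ricci tensor, the Ricci operator and the scalar curvature of a metric $g$ in dimension $n\ge3$. We consider the functionals
\[
\F_t(g)=\int_M\{\|\rho\|^2+t\tau^2\}\operatorname{dvol}_g,\qquad t\in\R .
\]
Together with $\int\tau^2$, they represent all quadratic curvature functionals if $n\le4$. For $n\ge5$ the Weyl tensor gives an independent functional, which is not treated here. As in \cite{BCGV}, a homogeneous metric is \emph{$\F_t$-critical} if it satisfies the Euler--Lagrange equation for volume-preserving variations \cite{Berger},
\begin{equation}\label{EL}
\Delta\rho+2R[\rho]+2t\tau\rho=\tfrac2n\,\E_t\,g,\qquad \E_t=\|\rho\|^2+t\tau^2,
\end{equation}
where $R[\rho]_{ij}=R_{ikj\ell}\rho^{k\ell}$. The number $\E_t$ is the \emph{energy}, and \emph{critical} means $\F_t$-critical for some $t$. Einstein metrics solve \eqref{EL} for all $t$. A non-Einstein metric with $\tau\ne0$ solves it for at most one $t$.

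\subsection{Homogeneous spaces}
The classification in \cite{BCGV} has the following consequences for simply connected homogeneous four-manifolds.
\begin{itemize}
\item[(i)] A critical metric with $t\ge-1/4$ is Einstein or homothetic to $\mathbb S^2\times\mathbb H^2$.
\item[(ii)] The critical metrics with zero energy are the Ricci solitons and two further one-parameter families on $\R\ltimes\R^3$.
\item[(iii)] The critical metrics on $\R\ltimes\R^3$ with non-zero energy form two curves.
\end{itemize}

All Lie groups below are connected and simply connected. The relevant condition on the Lie algebra $\mathfrak g$ turns out to be
\begin{equation}\label{K}\tag{K}
\tr(\ad_X^2)+2(\tr\ad_X)^2\ge0\qquad\text{for all }X\in\mathfrak g .
\end{equation}
It holds for \emph{completely solvable} groups, those for which every $\ad_X$ has real spectrum, and in particular for nilpotent groups. It forces solvability, since a non-trivial Levi factor contains elliptic elements.

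\subsection{Ricci solitons}\label{ss:solitons}
A left-invariant metric is an \emph{algebraic Ricci soliton} if $\Ric-\lambda\Id$ is a derivation for some $\lambda\in\R$. Such a metric is a Ricci soliton, and it is expanding if $\lambda<0$. We use the following facts.
\begin{itemize}
\item[(S1)] A left-invariant Ricci soliton on a solvable group is isometric to an algebraic Ricci soliton on a completely solvable group \cite{Jablonski}. The same holds for every expanding homogeneous Ricci soliton \cite{BL}.
\item[(S2)] A solvable group has at most one algebraic Ricci soliton up to homothety \cite{Lauret3}.
\item[(S3)] Every nilpotent group of dimension at most six has one \cite{Lauret2,Will}.
\end{itemize}

On a unimodular group, the non-flat critical metrics with zero energy are the critical points of $\tau^2/\|\rho\|^2$ among left-invariant metrics (see Lemma~\ref{lem:L}). Lauret \cite{Lauret1} proved that on nilpotent groups these points are the Ricci solitons. Lauret and Will \cite{LW} proved that algebraic Ricci solitons are the only global maxima on unimodular solvable groups, and they noticed further critical points on almost Abelian groups. These are the closest results in higher dimensions known to us. They do not address \eqref{EL} for non-unimodular groups or for non-zero energy. Closed Ricci solitons which are $\F_t$-critical are studied in \cite{BP}.

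\subsection{Summary of results}
Statements (i)--(iii) have the following counterparts in every dimension.
\begin{itemize}
\item[(A)] Under \eqref{K}, the values of $t$ for which non-Einstein critical metrics occur are exactly $-3\le t<-1/n$. The energy is non-positive, and it vanishes if and only if the metric is a Ricci soliton (Theorem~\ref{th:main}).
\item[(B)] If moreover the group is unimodular and has a derivation with non-zero trace, every critical metric is a Ricci soliton. This determines all critical metrics on nilpotent groups of dimension at most six. In dimension seven there are critical nilmanifolds which are not solitons (Theorems~\ref{th:unimodular} and~\ref{th:seven}).
\item[(C)] The non-Einstein critical metrics on $\R\ltimes\R^{n-1}$ with non-zero energy form one explicit curve for each non-trivial $(n-1)$-dimensional representation of $\mathfrak{sl}(2,\R)$ (Theorem~\ref{th:aa}).
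\end{itemize}
One would like to have (A) for all solvable groups. This is false, in two ways.
\begin{itemize}
\item[(D)] A generic unimodular group $\R\ltimes\R^{n-1}$, $n\ge4$, carries a critical metric other than a Ricci soliton \emph{if and only if} it violates \eqref{K} (Theorem~\ref{th:converse}).
\item[(E)] The bound $t<-1/n$, valid for all solvable groups when $n=4$ by (i), fails on some solvable groups in every dimension $n\ge6$ (Theorem~\ref{th:six}).
\end{itemize}
We do not obtain a list of all homogeneous critical metrics for $n\ge5$. The metrics in (D) are characterized by a matrix equation which we do not solve explicitly. Those with negative energy in (A) are classified only in the almost Abelian case.

\subsection{Structure of the paper}
Section~\ref{se:eq} rewrites \eqref{EL} in terms of the linearized Ricci operator. Sections~\ref{se:K}, \ref{se:nil} and~\ref{se:aa} prove (A), (B) and (C), and Section~\ref{se:neg} proves (D) and (E). No computer calculation is needed.

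\section{The critical equation on a Lie group}\label{se:eq}

We identify a metric Lie algebra with a bracket $\mu$ on Euclidean $\R^n$ and vary the bracket instead of the metric, as in \cite{Lauret1,Lauret3}. The bracket $h\cdot\mu=h\mu(h^{-1}\cdot,h^{-1}\cdot)$ represents the metric $\langle h\cdot,h\cdot\rangle$. The derivative of this action is
\[
\pi(T)\mu=T\mu(\cdot,\cdot)-\mu(T\cdot,\cdot)-\mu(\cdot,T\cdot),
\]
and $\pi(T)\mu=0$ means that $T$ is a derivation. We set $\langle T,T'\rangle=\tr(T^\top T')$ and $\|\mu\|^2=\sum_{i,j,k}(\mu_{ij}^k)^2$, so that $\pi(T)^\top=\pi(T^\top)$. Define a symmetric operator $B$ and a vector $H$ by $\langle BX,X\rangle=\tr(\ad_X^2)$ and $\langle H,X\rangle=\tr\ad_X$. For symmetric $T$ one has (see \cite[7.38]{Besse} and \cite{Lauret3})
\begin{equation}\label{ricci}
\langle\Ric_\mu,T\rangle=\tfrac14\langle\pi(T)\mu,\mu\rangle-\tfrac12\tr(BT)-\tr(T\ad_H).
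\end{equation}
On symmetric matrices we consider the operator and the quadratic form
\[
L(T)=\tfrac12\tfrac{d}{ds}\big|_{s=0}\Ric_{e^{sT}\cdot\mu},\qquad
Q(T)=\tfrac14\|\pi(T)\mu\|^2+\tfrac12\tr(T\widehat BT),
\]
where $\widehat B=B+2HH^\top$. Condition \eqref{K} says that $\widehat B\ge0$, and \eqref{ricci} gives $\tau=-Q(\Id)$. The form $Q$ is closely related to the second variation of the scalar curvature, whose sign was already exploited by Heber \cite{Heber} for Einstein metrics.

\begin{lemma}\label{lem:L}
For any left-invariant metric on a Lie group the following hold.
\begin{enumerate}
\item $L(\Id)=-\Ric$. The metric is $\F_t$-critical if and only if
\begin{equation}\label{crit}
L(\Ric+t\tau\Id)=-\epsilon\Id
\end{equation}
for some $\epsilon\in\R$, and then $\epsilon=\E_t/n$.
\item On $W=\operatorname{span}\{\Id,\Ric\}$, the bilinear form $\langle L(T),T'\rangle$ is symmetric, and its quadratic form is $Q$.
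\item If the group is unimodular, the metric is $\F_t$-critical if and only if it is a critical point of $\E_t$ among left-invariant metrics with the same volume element. In this case $\E_t\tr D=0$ for every derivation $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first identity follows from $e^{s\Id}\cdot\mu=e^{-s}\mu$. The curve of metrics $\langle e^{-s\Ric}\cdot,e^{-s\Ric}\cdot\rangle$ has initial velocity $-2\rho$, and the derivative of its Ricci operator is $-2L(\Ric)$. By the evolution equation of the Ricci flow \cite{Hamilton}, this derivative is $\Delta\rho+2R[\rho]$. Thus \eqref{EL} is \eqref{crit} with $\epsilon=\E_t/n$. Moreover $\tr L(\Ric)=-\|\rho\|^2$, so the trace of \eqref{crit} forces this value of $\epsilon$.

Along $e^{sT}\cdot\mu$, the operators $B$ and $\ad_H$ become $e^{-sT}Be^{-sT}$ and $e^{sT}\ad_{e^{-2sT}H}e^{-sT}$. Differentiating \eqref{ricci} we get
\begin{equation}\label{bilinear}
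\begin{split}
\langle L(T),T'\rangle={}&\tfrac14\langle\pi(T)\mu,\pi(T')\mu\rangle+\tfrac14\tr\big(B(TT'+T'T)\big)\\
&-\tfrac12\tr([T',T]\ad_H)+\tr(T'\ad_{TH}).
\end{split}
\end{equation}
Since $\langle\nabla_YY,X\rangle=\langle[X,Y],Y\rangle$, a left-invariant symmetric tensor $T'$ has divergence $X\mapsto\tr(T'\ad_X)-\langle T'X,H\rangle$. The elements of $W$ commute, and they are divergence-free by the Bianchi identity. Hence the second line of \eqref{bilinear} equals $\langle TH,T'H\rangle$ on $W$, which proves (2).

If $H=0$, then $L$ is self-adjoint by \eqref{bilinear}, so
\[
\tfrac{d}{ds}\big|_{s=0}\E_t(e^{sT}\cdot\mu)=4\langle L(\Ric+t\tau\Id),T\rangle .
\]
This vanishes for all trace-free $T$ if and only if \eqref{crit} holds. If $T$ is the symmetric part of a derivation, then $\pi(T)\mu$ is tangent to the $O(n)$-orbit of $\mu$. The left-hand side is then zero, and so $\epsilon\tr T=0$.
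\end{proof}

\begin{remark}\label{re:soliton}
If $\Ric-\lambda\Id$ is a derivation and $\tau\neq0$, then $L(\Ric-\lambda\Id)=0$. So the metric is critical for $t=-\lambda/\tau$, with zero energy. By (S1), every expanding homogeneous Ricci soliton is critical with zero energy, in any dimension.
\end{remark}

\section{Left-invariant $\F_t$-critical metrics on completely solvable groups}\label{se:K}

Let $E_1,\dots,E_n$ be the diagonal matrix units, and set $\alpha_{ij}^k=E_k-E_i-E_j$ for $i\ne j$. A diagonal matrix $T$ acts through $\pi$ by multiplying $\mu_{ij}^k$ by $\langle\alpha_{ij}^k,T\rangle$. We call $\alpha_{ij}^k$ a \emph{weight of $\mu$} if $\mu_{ij}^k\neq0$. The Heisenberg group is denoted by $\mathcal H^3$.

\begin{theorem}\label{th:main}
Let $G$ be a Lie group of dimension $n\ge3$ satisfying \eqref{K}, for instance a completely solvable one. Let $g$ be a non-Einstein left-invariant $\F_t$-critical metric on $G$. Then:
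\begin{enumerate}
\item $-3\le t<-1/n$, and $t=-3$ if and only if $g$ is homothetic to $\mathcal H^3\times\R^{n-3}$.
\item $\E_t\le0$, with equality if and only if $g$ is a Ricci soliton. In this case the soliton is algebraic.
\end{enumerate}
For each $n\geq3$, every $t\in[-3,-1/n)$ occurs on some completely solvable group.
\end{theorem}

\begin{proof}
By \eqref{K} the form $Q$ is positive semidefinite, and $\tau=-Q(\Id)<0$ because $\mu\ne0$. As $g$ is not Einstein, $W$ is a plane. It is invariant under $L$, since
\[
L(\Id)=-\Ric,\qquad L(\Ric)=t\tau\Ric-\epsilon\Id .
\]
Thus $L|_W$ has trace $t\tau$ and determinant $-\epsilon$. By Lemma~\ref{lem:L}, it is the self-adjoint operator associated with $Q|_W\geq0$.

\smallskip\noindent\emph{The energy.}
The determinant is non-negative, so $\E_t\le0$. Consequently $t\le-\|\rho\|^2/\tau^2<-1/n$. If $\E_t=0$, then $D=\Ric+t\tau\Id$ satisfies $Q(D)=\langle L(D),D\rangle=0$. Hence $\pi(D)\mu=0$, and $g$ is an algebraic Ricci soliton. Conversely, a Ricci soliton is critical with zero energy by (S1) and Remark~\ref{re:soliton}, and $t$ is unique.

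\smallskip\noindent\emph{The lower bound.}
Choose an orthonormal basis of Ricci eigenvectors, so that $W$ lies in the space $\mathfrak d$ of diagonal matrices. The trace of $Q$ on $W$ is at most its trace on $\mathfrak d$, and $\|\alpha_{ij}^k\|^2$ is either $1$ or $3$. Therefore
\[
t\tau\le\sum_{\ell=1}^nQ(E_\ell)=\tfrac14\sum_{i\neq j,\,k}\|\alpha_{ij}^k\|^2(\mu_{ij}^k)^2+\tfrac12\tr\widehat B\le3\,Q(\Id)=-3\tau ,
\]
that is, $t\ge-3$.

Assume that $t=-3$. Then all weights of $\mu$ have squared norm $3$. Moreover $Q$ vanishes on $\mathfrak d\cap W^\perp$, so all weights lie in $W$. Two distinct elements of the plane $W$ with equal norm and trace $-1$ are mirror images in the line $\R\Id$, and so they add up to $-\frac2n\Id$. This is impossible for integer matrices when $n\ge3$. Hence $\mu$ has a single weight $\alpha_{ij}^k$, with $k\notin\{i,j\}$, which means that $G=\mathcal H^3\times\R^{n-3}$. Conversely, this product is a Ricci soliton with $\|\rho\|^2=3\tau^2$.

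Examples for all values of $t$ are given in Remark~\ref{re:range}.
\end{proof}

Combining the theorem with (S1), (S2) and Remark~\ref{re:soliton}, we obtain a variational description of expanding solitons.

\begin{corollary}
A non-flat homogeneous manifold is an expanding Ricci soliton if and only if it is isometric to a completely solvable Lie group with a left-invariant metric which is critical with zero energy. Each completely solvable group has at most one such metric up to homothety.
\end{corollary}

\section{Left-invariant $\F_t$-critical metrics on unimodular and nilpotent groups}\label{se:nil}

On many unimodular groups no assumption on the energy is needed.

\begin{theorem}\label{th:unimodular}
Let $G$ be a unimodular Lie group which satisfies \eqref{K} and has a derivation with non-zero trace. A left-invariant metric on $G$ is critical if and only if it is an algebraic Ricci soliton. In particular, each nilpotent Lie group of dimension at most six has exactly one critical left-invariant metric up to homothety.
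\end{theorem}

\begin{proof}
The energy of a critical metric vanishes by Lemma~\ref{lem:L}--(3), so the equivalence follows from Theorem~\ref{th:main} and Remark~\ref{re:soliton}. A non-Abelian nilpotent group has no left-invariant Einstein metric \cite{Milnor}. If its dimension is at most six, the soliton in (S3) provides the derivation $\Ric+t\tau\Id$, whose trace $\tau(1+nt)$ is positive. Uniqueness follows from (S2).
\end{proof}

The bound on the dimension is optimal. Let $G_7$ be the nilpotent group with bracket $\mu$ given by
\[
[e_1,e_i]=e_{i+1}\quad(2\le i\le6),\qquad[e_2,e_3]=e_6+e_7,\qquad[e_2,e_4]=e_7 .
\]
The structure constants are rational, so $G_7$ has compact quotients.

\begin{theorem}\label{th:seven}
For every sufficiently small $\delta>0$ and $t=-\frac{50}{61}-\delta$, the group $G_7$ has a left-invariant $\F_t$-critical metric with negative energy. This metric is not a Ricci soliton.
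\end{theorem}

\begin{proof}
By Lemma~\ref{lem:L}--(3) and Theorem~\ref{th:main}, it is enough to show that $\E_t$ attains a negative minimum on $SL(7,\R)\cdot\mu$.

Let $D=\operatorname{diag}(1,3,4,5,6,7,8)$, and write $\nu_r$ for the component of a bracket $\nu$ in the $r$-eigenspace of $\pi(D)$. Then $\mu=\mu_0+\mu_1$, where $\mu_1(e_2,e_3)=e_7$ is the only non-zero bracket of $\mu_1$. By \eqref{ricci}, a nilpotent bracket $\nu\ne0$ has $\tau=-\frac14\|\nu\|^2$, and the diagonal part of its Ricci operator is $|\tau|\,\mathsf m(\nu)$, where
\[
\mathsf m(\nu)=\|\nu\|^{-2}\sum(\nu_{ij}^k)^2\alpha_{ij}^k .
\]
Set $\beta=\frac1{122}(17D-100\Id)$. Then $\|\beta\|^2=\frac{50}{61}$ and
\[
122\,\beta=10\alpha_{12}^3+22\alpha_{13}^4+18\alpha_{14}^5+16\alpha_{15}^6+17\alpha_{16}^7+20\alpha_{23}^6+19\alpha_{24}^7 .
\]
These seven weights are those of $\mu_0$, and they span $\mathfrak d\cap D^\perp$. So their convex hull is a polytope in $\beta+\mathfrak t$, where $\mathfrak t=\mathfrak d\cap\{\Id,D\}^\perp$, with $\beta$ in its interior. The torus moment map $X\mapsto\mathsf m(e^X\cdot\mu_0)$ is a homeomorphism from $\mathfrak t$ onto this interior \cite[\S4.2]{Fulton}.

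\smallskip\noindent\emph{The infimum is negative.}
Choose $X_0\in\mathfrak t$ with $\mathsf m(e^{X_0}\cdot\mu_0)=\beta$. The Ricci operator of $e^{X_0}\cdot\mu_0$ is diagonal by \eqref{ricci}, because $D$ has simple spectrum and so off-diagonal matrix units shift the eigenvalue of $\pi(D)$. Hence $\|\rho\|^2/\tau^2=\frac{50}{61}$ for this bracket. It is the limit of $e^{X_0-sD}\cdot\mu$ as $s\to\infty$, and the sign of $\E_t$ is scale invariant. Thus $\E_t$ takes negative values on $SL(7,\R)\cdot\mu$.

\smallskip\noindent\emph{The infimum is attained.}
Up to $SO(7)$, every point of the orbit has the form $\nu=(au)\cdot\mu$, where $u$ is lower unipotent and
\[
a=\exp\big(X+sD-\tfrac{34}{7}s\Id\big),\qquad X\in\mathfrak t,\quad s\in\R .
\]
We have $\nu_r=0$ for $r<0$, $\nu_0=a\cdot\mu_0$ and $\nu_1=a\cdot(\mu_1+\pi(Y)\mu_0)$. Here $Y$ is the part of $\log u$ of degree one, so $Ye_1=Ye_7=0$ and $Ye_i=c_ie_{i+1}$ for $2\le i\le6$.

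The affine space of all $\mu_1+\pi(Y)\mu_0$ does not contain zero. Indeed, its value at $(e_1,e_i)$ is $(c_{i+1}-c_i)e_{i+2}$ for $2\le i\le5$. If these all vanish, then $Y$ is a multiple of the derivation $\ad_{e_1}$ of $\mu_0$, and $\pi(Y)\mu_0=0$. So this affine space is at a positive distance from zero.

Suppose that $\E_t(\nu)<0$. Then $\|\mathsf m(\nu)\|^2<\|\beta\|^2+\delta$. Every weight $\alpha$ of $\nu_r$ satisfies $\langle\beta,\alpha\rangle=\|\beta\|^2+\frac{17r}{122}$, and therefore
\[
\|\mathsf m(\nu)-\beta\|^2+\tfrac{17}{61}\sum_r r\,\|\nu_r\|^2/\|\nu\|^2<\delta .
\]
For small $\delta$ it follows that $\|\nu\|\le2\|\nu_0\|$ and that $\mathsf m(\nu_0)$ is close to $\beta$. Hence $X$ lies in a fixed compact set. Consequently $\|\nu\|$ is comparable to $e^{34s/7}$, and $\|\nu_1\|\ge ce^s\|\nu_0\|$ for a constant $c>0$. Thus $s$ is bounded above.

Since $\E_t\ge t\tau^2$, the infimum is finite, and $s$ is also bounded below along a minimizing sequence. Then $a$ and $u\cdot\mu$ subconverge. Orbits of connected unipotent linear groups are closed \cite[Theorem~3.1.4]{CG}, so the limit of $\nu$ belongs to $SL(7,\R)\cdot\mu$.
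\end{proof}

\section{Left-invariant $\F_t$-critical metrics on $\R\ltimes\R^{n-1}$}\label{se:aa}

Let $m=n-1$. A left-invariant metric on $\R\ltimes\R^m$ is given by an orthonormal basis and the matrix $A=\ad_{e_n}|_{\R^m}$; we denote it by $g_A$. Write $A=S+K$, with $S$ symmetric and $K$ skew-symmetric, and set
\[
\sigma=\tr A,\quad S_0=S-\tfrac\sigma m\Id,\quad N=\tfrac12[A,A^\top]=[K,S],\quad\Box=\ad_S^2-\ad_K^2 .
\]
The operator $\ad_S$ is self-adjoint and $\ad_K$ is skew-adjoint. The Ricci operator is (see \cite{Arroyo})
\begin{equation}\label{ricA}
\Ric=(N-\sigma S)\oplus(-\|S\|^2),\qquad\tau=-\|S\|^2-\sigma^2,
\end{equation}
and $g_A$ is Einstein if and only if $S_0=0$.

\begin{remark}\label{re:skew}
In suitable coordinates $g_A=dr^2+\|e^{-rA}dx\|^2$. So adding to $A$ a skew-symmetric matrix which commutes with it does not change the isometry class.
\end{remark}

Consider non-zero symmetric matrices $\bh,\bx$ and a skew-symmetric matrix $\bj$ with
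\begin{equation}\label{triple}
[\bj,\bh]=2\bx,\qquad[\bj,\bx]=-2\bh,\qquad[\bh,\bx]=-2\bj .
\end{equation}
They span a copy of $\mathfrak{sl}(2,\R)$ closed under transposition, so $\R^m$ is an orthogonal sum of irreducible modules. Such triples are therefore classified up to $O(m)$ by the partitions $m=d_1+\dots+d_\ell$ other than $1+\dots+1$. On a summand of dimension $d$,
\[
\bh e_i=(d+1-2i)e_i,\qquad\bj e_i=\sqrt{i(d-i)}\,e_{i+1}-\sqrt{(i-1)(d-i+1)}\,e_{i-1}.
\]
We put $p=\|\bh\|^2=\|\bx\|^2=\frac13\sum_i d_i(d_i^2-1)$.

\begin{theorem}\label{th:aa}
A non-Einstein left-invariant metric on $\R\ltimes\R^m$ is $\F_t$-critical if and only if it is homothetic to $g_A$, with $A$ and $t$ as follows.
\begin{itemize}
\item[(a)] The energy is zero, and one of the following holds.
\begin{enumerate}
\item $A$ is diagonal and not scalar, and $t=-\frac{\tr A^2}{\tr A^2+(\tr A)^2}$.
\item $A=\bh+\bj$ and $t=-1-4/p$.
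\item $\tr A=0$, $\tr A^2<0$, $N\ne0$ and $\|S\|^2\,\Box N=2\|N\|^2N$. In this case $t=-1-\|N\|^2/\|S\|^4$.
\end{enumerate}
\item[(b)] The energy is non-zero, and
\begin{enumerate}
\item[(4)] $A=\frac1m\Id+\sqrt{v^2+\frac14}\;\bh+v\,\bj$ with $v>0$. Setting $q=\frac1m+\frac p4$,
\[
t=-\frac{q+(p+4)v^2}{1+q+pv^2},\qquad\E_t=-\frac{4n}{m}v^2 .
\]
\end{enumerate}
\end{itemize}
Family~(3) does not arise on groups which are non-unimodular or satisfy \eqref{K}.
\end{theorem}

\begin{remark}\label{re:range}
Families~(1) and (2) are the Ricci solitons described in \cite{Arroyo}. The matrices in Families~(1), (2) and (4) have real spectrum; in Family~(4) the eigenvalues on a summand of dimension $d$ are $\frac1m+\frac12(d+1-2i)$. Family~(1) realizes every $t\in[-1,-\frac1n)$. For the partition $2+1+\dots+1$, Family~(2) gives $t=-3$ and Family~(4) gives every $t\in(-3,-\frac q{1+q})$. This completes the proof of Theorem~\ref{th:main}.

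Different partitions in Family~(4) give non-isomorphic groups, and isometric completely solvable groups are isomorphic \cite{Alekseevskii}. As $t$ is strictly monotone in $v$, no two metrics in this family are homothetic. For $n=4$, the partitions $2+1$ and $3$ give Families~(6) and (7) of \cite[Theorem~5.3]{BCGV}. The non-soliton solutions in our Family~(3) are then Families~(4) and (5) of that theorem.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{th:aa}]
For $T=P\oplus(\kappa)$ with $P$ symmetric, $e^{sT}$ transforms $A$ into $e^{-s\kappa}e^{sP}Ae^{-sP}$. At $s=0$ we get $\dot S=[P,K]-\kappa S$, $\dot K=[P,S]-\kappa K$, and so
\begin{equation}\label{variation}
\dot N=\Box P-2\kappa N,\qquad\tfrac{d}{ds}\|S\|^2=2\langle N,P\rangle-2\kappa\|S\|^2 .
\end{equation}
Hence \eqref{ricA} yields
\begin{equation}\label{LA}
2L(T)=\big(\Box P+\sigma[K,P]-2\kappa(N-\sigma S)\big)\oplus\big(2\kappa\|S\|^2-2\langle N,P\rangle\big).
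\end{equation}
Take $T=\Ric+t\tau\Id$, so that $P=N-\sigma S+t\tau\Id$ and $\kappa=t\tau-\|S\|^2$. The trace of the first block of \eqref{crit} gives $\epsilon=-\kappa\sigma^2/m$. The remaining equations are
\begin{equation}\label{system}
\kappa\|S_0\|^2=\|N\|^2,\qquad\ad_S^2N-(\ad_K-\sigma)^2N=2\kappa(N-\sigma S_0),
\end{equation}
and then
\begin{equation}\label{tE}
t=-\frac{\|S\|^2+\kappa}{\|S\|^2+\sigma^2},\qquad\E_t=-\frac nm\,\kappa\sigma^2 .
\end{equation}
If $N=0$, then \eqref{system} holds with $\kappa=0$, and Remark~\ref{re:skew} leads to Family~(1). Assume from now on that $N\ne0$, so that $\kappa>0$. We show that, outside Family~(3),
\begin{equation}\label{relations}
[K,N]=-\kappa S_0,\qquad[S,[S,N]]=(\kappa+\sigma^2)N .
\end{equation}

\subsection{Case $\sigma\ne0$}
Since $[\ad_S,\ad_K]=-\ad_N$, we have $\ad_S\ad_KN=\ad_K\ad_SN$. Thus
\[
\langle\ad_S^2N,\ad_KN\rangle=\langle\ad_SN,\ad_K\ad_SN\rangle=0 .
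\]
Also $\langle S_0,[K,N]\rangle=-\|N\|^2$. Pairing the second equation in \eqref{system} with $[K,N]$ therefore gives $2\sigma\|[K,N]\|^2=2\sigma\kappa\|N\|^2$. It follows that
\[
\|[K,N]+\kappa S_0\|^2=\kappa\|N\|^2-2\kappa\|N\|^2+\kappa^2\|S_0\|^2=0 .
\]
This is the first relation in \eqref{relations}. Substituting it in \eqref{system} gives the second.

\subsection{Case $\sigma=0$}
Now \eqref{system} reads $\Box N=2\kappa N$ with $\kappa=\|N\|^2/\|S\|^2$. We have $\|[N,A]\|^2=\langle\Box N,N\rangle=2\kappa\|N\|^2$ and $\langle[N,A],A\rangle=2\|N\|^2$. Hence
\[
\|[N,A]-\kappa A\|^2=\kappa^2(\|A\|^2-2\|S\|^2)=-\kappa^2\tr A^2 .
\]
If $\tr A^2<0$ we obtain Family~(3), and the group is unimodular and violates \eqref{K}. Otherwise $[N,A]=\kappa A$. The symmetric and skew-symmetric parts of this identity give \eqref{relations}.

\subsection{Solution of the relations \eqref{relations}}
Put $u=\frac12\sqrt{\kappa+\sigma^2}$, $v=\frac12\sqrt\kappa$ and
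\[
\bh=S_0/u,\qquad\bx=N/(2uv),\qquad\bj=-\tfrac12[\bh,\bx].
\]
Then $[K,\bh]=2v\bx$, $[K,\bx]=-2v\bh$ and $[\bj,\bh]=2\bx$. The first two identities imply $[K,\bj]=0$. Applying $\ad_K$ to the third one gives $[\bj,\bx]=-2\bh$. So \eqref{triple} holds, and $K-v\bj$ commutes with $\bh$, $\bx$ and $\bj$. By Remark~\ref{re:skew} we may take
\[
A=\tfrac\sigma m\Id+u\bh+v\bj,\qquad4(u^2-v^2)=\sigma^2 .
\]
Conversely, such a matrix has $N=2uv\bx$ and satisfies \eqref{relations} and \eqref{system} with $\kappa=4v^2$. If $\sigma=0$ we rescale to $u=v=1$ and get Family~(2). Otherwise we rescale to $\sigma=1$, changing the sign of $e_n$ if necessary, and get Family~(4). The values of $t$ and $\E_t$ follow from \eqref{tE}.
\end{proof}

\section{Left-invariant $\F_t$-critical metrics when \eqref{K} fails}\label{se:neg}

We keep the notation of Section~\ref{se:aa}. For $m\ge3$, the hypotheses of the next theorem hold on an open dense set of trace-free matrices.

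\begin{theorem}\label{th:converse}
Let $A_0$ be a trace-free real $m\times m$ matrix with distinct complex eigenvalues $a_1,\dots,a_m$, not all on the imaginary axis. The group $\R\ltimes_{A_0}\R^m$ has a critical left-invariant metric which is not a Ricci soliton if and only if $\tr A_0^2<0$, that is, if and only if \eqref{K} fails. Every such metric has zero energy.
\end{theorem}

The derivation $\Id\oplus(0)$ has non-zero trace. So the last assertion follows from Lemma~\ref{lem:L}, and the ``only if'' part from Theorem~\ref{th:unimodular}.

Assume that $b=-\tr A_0^2>0$, and put $\Lambda^2=\sum|a_j|^2$. Let $\OO$ be the $SL(m,\R)$-conjugacy class of $A_0$. It is a closed unbounded submanifold, and a connected component of the set of matrices with the same characteristic polynomial. On $\OO$ we have
\[
\tfrac12(\|A\|^2-b)=\|S\|^2\ge\sum(\operatorname{Re}a_j)^2>0,
\]
so $F=\|N\|^2/\|S\|^4$ is smooth there. For symmetric $P$, \eqref{variation} shows that the derivatives of $\|N\|^2$ and $\|S\|^2$ in the direction $[P,A]$ are $2\langle\Box N,P\rangle$ and $2\langle N,P\rangle$. Hence the critical points of $F$ with $F>0$ are the matrices of Family~(3) in $\OO$. We find one by a mountain pass argument, for which the following lemma provides the compactness.

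\begin{lemma}\label{lem:infinity}
There is $R>0$ such that no $A\in\OO$ with $\|A\|\ge R$ is a local minimum of $F$ on $\{A'\in\OO:\|A'\|\ge\|A\|\}$.
\end{lemma}

\begin{proof}
Suppose that $A_k$ are such local minima, with $\|A_k\|\to\infty$. We pass to subsequences freely. The limit of $A_k/\|A_k\|$ is nilpotent and non-zero, hence not normal. So $\|N_k\|$ is comparable to $\|A_k\|^2$.

\smallskip\noindent\emph{Step 1: the multiplier rule.}
There are $r_k>0$ with $\Box N_k=2r_k^2N_k$ and $r_k^2\ge\|N_k\|^2/\|S_k\|^2$. The inequality expresses the sign of the multiplier for the one-sided constraint. Thus $A_k$ is a critical point on $\OO$ of
\[
\Phi_k(A)=r_k^{-2}\|N\|^2-\|A\|^2 ,
\]
and the Hessian of $\Phi_k|_\OO$ at $A_k$ is non-negative on tangent vectors orthogonal to $A_k$.

The Euclidean gradient of $\Phi_k$ at $A_k$ is $-2Z_k$, where $Z_k=A_k-r_k^{-2}[N_k,A_k]$. It is normal to $\OO$, so $Z_k^\top$ commutes with $A_k$ and
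\begin{equation}\label{Z}
\|Z_k\|^2=\langle Z_k,A_k\rangle=\|A_k\|^2-2r_k^{-2}\|N_k\|^2\ge b .
\end{equation}
Triangularize $Z_k^\top$ and $A_k$ simultaneously over $\mathbb C$. If $z_j$ are the eigenvalues of $Z_k$, we get
\[
b\le\|Z_k\|^2=\sum z_ja_j\le\Lambda\big(\textstyle\sum|z_j|^2\big)^{1/2}\le\Lambda\|Z_k\| .
\]
So $Z_k$ converges to a trace-free matrix $Z$ which is \emph{not nilpotent}. By \eqref{Z}, $r_k$ is comparable to $\|A_k\|$.

\smallskip\noindent\emph{Step 2: the limit.}
Write $\Phi_k(A)=r_k^2\varphi(A/r_k)$, where $\varphi(X)=\frac14\|[X,X^\top]\|^2-\|X\|^2$. The gradient of $\varphi$ is $\Psi(X)=[[X,X^\top],X]-2X$, and $\Psi(A_k/r_k)=-2Z_k/r_k$. Hence $A_k/r_k\to\be\ne0$ with $\Psi(\be)=0$. This says that $\be$, $\bff=\be^\top$ and $\bn=[\be,\bff]$ form an $\mathfrak{sl}_2$-triple.

Let $\J=d\Psi_\be$, which is self-adjoint, and let $\mathfrak z$ be the centralizer of $\bff$ in $\mathfrak{gl}(m,\R)$. On $\mathfrak z$ we have $\J=\ad_\bn-2$. So $\J$ preserves $\mathfrak z$ and is negative definite on it. Note also that $Z\in\mathfrak z$ and $\be\perp\mathfrak z$.

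If $\J Y=0$, then $\be\mapsto Y$, $\bff\mapsto Y^\top$, $\bn\mapsto[Y,\bff]+[\be,Y^\top]$ is a cocycle of $\mathfrak{sl}(2,\R)$. By Whitehead's lemma it equals $\ad_U$ for some $U$. Transposing shows that $U$ can be replaced by $-U^\top$, and hence by its skew-symmetric part. So $\ker\J$ is the tangent space to the $SO(m)$-orbit of $\be$.

After conjugating $A_k$ by rotations tending to the identity, we may therefore write $A_k=r_k\be+y_k$ with $y_k\perp\ker\J$. Since $\Psi(A_k/r_k)=O(1/r_k)$, the $y_k$ are bounded, and their limit $y$ satisfies $\J y=-2Z$. As $\J$ is injective on $(\ker\J)^\perp\supset\mathfrak z$, we conclude that $y\in\mathfrak z$.

\smallskip\noindent\emph{Step 3: the second variation.}
Let $w_k(s)$ be curves with $w_k(0)=y_k$ and $r_k\be+w_k(s)\in\OO$, converging in $C^2$ near $s=0$ to a curve $w(s)$ in $\mathfrak z$. We claim that
\begin{equation}\label{second}
\tfrac{d^2}{ds^2}\big|_{s=0}\langle\J w(s),w(s)\rangle\ge0 .
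\end{equation}
Indeed, $\langle w_k'(0),A_k\rangle=o(r_k)$ because $\be\perp\mathfrak z$, whereas $\langle[\bn,A_k],A_k\rangle$ is comparable to $r_k^2$. So, conjugating $r_k\be+w_k(s)$ by $\exp(s\varepsilon_k\bn)$ for suitable $\varepsilon_k=o(1/r_k)$, we can make its initial velocity orthogonal to $A_k$. This does not change the limit $w$. Now \eqref{second} follows from Step~1, since $\Phi_k(r_k\be+w)-\Phi_k(r_k\be)\to\frac12\langle\J w,w\rangle$ in $C^2$ on bounded sets.

\smallskip\noindent\emph{Step 4: the contradiction.}
Split $\R^m$ orthogonally into irreducible modules for the triple, and let $P$ be the projection onto one of them. Apply \eqref{second} to $w_k(s)=e^{sP}y_ke^{-sP}$. If $y^\pm\in\mathfrak z$ are the components of $y$ in the $(\pm1)$-eigenspaces of $\ad_P$, we obtain $\langle\J y^+,y^+\rangle+\langle\J y^-,y^-\rangle\ge0$. So $y^\pm=0$. Thus $y$, and with it $Z$, preserves every summand.

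On each summand $Z$ commutes with the single Jordan block $\bff$, so it has just one eigenvalue there, which is real. Being trace-free and not nilpotent, $Z$ has at least two different eigenvalues. Let $V$ be a generalized eigenspace of $Z^\top$. Both $V$ and $V^\perp$ are non-zero sums of summands. The corresponding spectral subspaces $V_k$ of $Z_k^\top$ converge to $V$, and they are invariant under $A_k$.

Choose non-zero vectors $\xi\in V\cap\ker\bff$ and $\eta\in V^\perp\cap\ker\be$. Then $Y=\xi\eta^\top$ lies in $\mathfrak z$, and it is a limit of matrices $Y_k=\xi_k\eta_k^\top$ with $\xi_k\in V_k$ and $\eta_k\in V_k^\perp$. The matrix $A_k+sY_k$ is block triangular with the same diagonal blocks as $A_k$, so it belongs to $\OO$ for all $s$. Applying \eqref{second} to $w_k(s)=y_k+sY_k$ gives $\langle\J Y,Y\rangle\ge0$. This is impossible, since $\J$ is negative definite on $\mathfrak z$.
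\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:converse}]
Suppose that $F$ has no critical point with $F>0$. A point of $\OO$ of least norm is a normal matrix, so $F$ vanishes there. For $c\ge0$, let $\Omega_c$ be the component of $\{F\le c\}$ through this point. It is open and closed in $\{F\le c\}$, which is a semialgebraic set. The set $\Omega_0$ is compact, because normal matrices in $\OO$ have norm $\Lambda$.

If $\Omega_c$ is compact, then it lies in $\{\|A\|<R\}$. Otherwise, a minimum of $F$ on $\Omega_c\cap\{\|A\|\ge R\}$ would contradict Lemma~\ref{lem:infinity}. Moreover $F>c$ on the boundary of a small compact neighborhood of $\Omega_c$, so $\Omega_{c'}$ is compact for $c'$ slightly larger than $c$. On the other hand, each $c>0$ is a regular value, so $\Omega_c$ is the closure of $\bigcup_{c'<c}\Omega_{c'}$. It follows that all the $\Omega_c$ are compact and lie in $\{\|A\|<R\}$. This is absurd, since they exhaust the unbounded connected manifold $\OO$.

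Hence $\OO$ contains a matrix $A$ of Family~(3). It remains to see that $g_A$ is not a Ricci soliton. By \eqref{ricA} and \eqref{variation}, along the Ricci flow (see also \cite{Arroyo})
\[
\dot A=[A,N]-\|S\|^2A,\qquad\tfrac{d}{ds}\|S\|^2=-2(1+F)\|S\|^4 .
\]
The quotient $\theta=\sum(\operatorname{Re}a_j(s))^2/\|S\|^2\in(0,1]$, formed with the eigenvalues of $A(s)$, therefore satisfies $(\log\theta)'=2F\|S\|^2$. A Ricci soliton evolves by homotheties, so $F=\|\rho\|^2/\tau^2-1$ would be a positive constant. Then $\|S\|^{-2}$ would grow linearly and $\theta$ would be unbounded, a contradiction.
\end{proof}

Finally, we show that the upper bound for $t$ in Theorem~\ref{th:main} also depends on \eqref{K}.

\begin{theorem}\label{th:six}
For every $n\ge6$ and every $t\in\big[-\frac1n,-\frac{31}{35n-15}\big]$, some solvable group $\R^2\ltimes\R^{n-2}$ has a non-Einstein left-invariant $\F_t$-critical metric. In particular this holds for $\F_{-1/n}$, the squared $L^2$-norm of the trace-free Ricci tensor.
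\end{theorem}

\begin{proof}
Take the triple \eqref{triple} on $\R^{n-2}$ with partition $4+1+\dots+1$, so that $p=20$. For $0<\delta\le4$ define positive numbers $\kappa$, $v$, $\gamma$ by
\[
\kappa=\frac{40(2+\delta)}{20-\delta},\qquad2(1+v^2)=\kappa-\delta,\qquad\gamma=\kappa+20 .
\]
Consider the Lie algebra with orthonormal basis $e_1,\dots,e_n$ in which $[e_{n-1},e_n]=0$, and $e_{n-1}$, $e_n$ act on the Abelian ideal $\R^{n-2}$ by
\[
A=\bh+v\bj\qquad\text{and}\qquad\sqrt{\gamma/(n-2)}\,\Id,
\]
respectively. Then $\|S\|^2=20$, $\|N\|^2=80v^2$ and $\Box N=4(1+v^2)N$. By \eqref{ricci},
\[
T:=\Ric+\gamma\Id=N\oplus(\kappa)\oplus(0),
\]
so the metric is not Einstein. The deformation $e^{sT}$ changes only $A$. As in \eqref{LA}, we find
\[
L(T)=\big(\tfrac12\Box N-\kappa N\big)\oplus(20\kappa-80v^2)\oplus(0)=-\delta T .
\]
Therefore $L(T-\delta\Id)=-\delta T+\delta\Ric=-\delta\gamma\Id$. Since $\tau=\kappa-n\gamma$, Lemma~\ref{lem:L} shows that the metric is critical for
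\[
t=-\frac{\gamma-\delta}{n\gamma-\kappa}.
\]
As $\delta\to0$, this value tends to $-\frac6{6n-1}<-\frac1n$. At $\delta=4$ we have $\kappa=15$, $\gamma=35$ and $t=-\frac{31}{35n-15}>-\frac1n$. The result follows by continuity.
\end{proof}

\begin{remark}
We do not know whether $t<-1/5$ holds for all non-Einstein critical left-invariant metrics on five-dimensional solvable groups. Nor do we know whether such a metric can have $t\ge0$ in some dimension.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Alekseevskii} D. V. Alekseevskii, Conjugacy of polar factorizations of Lie groups, \emph{Mat. Sb.} \textbf{84} (1971), 14--26.

\bibitem{Arroyo} R. M. Arroyo, The Ricci flow in a class of solvmanifolds, \emph{Differential Geom. Appl.} \textbf{31} (2013), 472--485.

\bibitem{Berger} M. Berger, Quelques formules de variation pour une structure riemannienne, \emph{Ann. Sci. \'Ecole Norm. Sup.} (4) \textbf{3} (1970), 285--294.

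\bibitem{Besse} A. L. Besse, \emph{Einstein manifolds}, Springer, 1987.

\bibitem{BP} A. Bhattacharya and S. Prakash, Ricci solitons as critical points of quadratic curvature functionals, arXiv:2606.13066.

\bibitem{BL} C. B\"ohm and R. A. Lafuente, Non-compact Einstein manifolds with symmetry, \emph{J. Amer. Math. Soc.} \textbf{36} (2023), 591--651.

\bibitem{BCGV} M. Brozos-V\'azquez, S. Caeiro-Oliveira, E. Garc\'ia-R\'io and R. V\'azquez-Lorenzo, Four-dimensional homogeneous critical metrics for quadratic curvature functionals, arXiv:2309.02108.

\bibitem{CG} L. Corwin and F. P. Greenleaf, \emph{Representations of nilpotent Lie groups and their applications, Part I}, Cambridge University Press, 1990.

\bibitem{Fulton} W. Fulton, \emph{Introduction to toric varieties}, Princeton University Press, 1993.

\bibitem{Hamilton} R. S. Hamilton, Three-manifolds with positive Ricci curvature, \emph{J. Differential Geom.} \textbf{17} (1982), 255--306.

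\bibitem{Heber} J. Heber, Noncompact homogeneous Einstein spaces, \emph{Invent. Math.} \textbf{133} (1998), 279--352.

\bibitem{Jablonski} M. Jablonski, Homogeneous Ricci solitons, \emph{J. Reine Angew. Math.} \textbf{699} (2015), 159--182.

\bibitem{Lauret1} J. Lauret, Ricci soliton homogeneous nilmanifolds, \emph{Math. Ann.} \textbf{319} (2001), 715--733.

\bibitem{Lauret2} J. Lauret, Finding Einstein solvmanifolds by a variational method, \emph{Math. Z.} \textbf{241} (2002), 83--99.

\bibitem{Lauret3} J. Lauret, Ricci soliton solvmanifolds, \emph{J. Reine Angew. Math.} \textbf{650} (2011), 1--21.

\bibitem{LW} J. Lauret and C. E. Will, The Ricci pinching functional on solvmanifolds, arXiv:1808.01380.

\bibitem{Milnor} J. Milnor, Curvatures of left invariant metrics on Lie groups, \emph{Adv. Math.} \textbf{21} (1976), 293--329.

\bibitem{Will} C. Will, Rank-one Einstein solvmanifolds of dimension 7, \emph{Differential Geom. Appl.} \textbf{19} (2003), 307--318.

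\end{thebibliography}

\end{document}
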